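\documentclass[reqno,12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DIV}[1]{D^{\mathrm{IV}}_{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Maps from the sphere into the tube over the future light cone]{CR maps from the sphere into the tube over the future light cone up to the second gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

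\begin{abstract}
We determine the CR maps from the sphere in $\CC^n$ into the tube over the future light cone in $\CC^m$ for $n\ge4$, $m\le 3n-3$, and for $n=3$, $m\le5$. The transversal maps extend to proper holomorphic maps from the ball into the classical domain of type IV and fall into four families. Both bounds on $m$ are sharp. In particular, for $n\ge4$ and $m\le 2n-1$ all these maps are isometric embeddings, as Xiao and Yuan expected, whereas for $m=2n$ they depend on at least $n^2+3n-1$ real moduli.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sph=\partial\BB^n$ be the unit sphere in $\CC^n$, with defining function $\rho(z)=|z|^2-1$, and let
\[
\DIV{m}=\{Z\in\CC^m \mid \rho'(Z)<0,\ |ZZ^t|<1\},\qquad \rho'(Z)=2|Z|^2-1-|ZZ^t|^2,
\]
be the classical domain of type IV. The smooth part
\[
\mathcal R_m=\{Z\in\CC^m\mid \rho'(Z)=0,\ |ZZ^t|<1\}
\]
of its boundary is locally CR equivalent to the tube over the future light cone in $\CC^m$, and it will be our model for the tube. We study CR maps from open subsets of $\Sph$ into $\mathcal R_m$, and proper holomorphic maps from $\BB^n$ into $\DIV m$. Two maps are \emph{equivalent} if they differ by automorphisms of $\BB^n$ and $\DIV m$.

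When the target is a ball $\BB^N$, the boundary regular maps are known for $n\ge4$ up to the end $N=3n-4$ of the second gap. This is due to Webster \cite{We}, Faran \cite{Fa}, Huang \cite{Hu}, Huang--Ji \cite{HJ}, Hamada \cite{Ha}, and Huang--Ji--Xu \cite{HJX}. For the target $\DIV m$ there are isometric embeddings which are not totally geodesic, see Mok \cite{M16}, Chan--Mok \cite{CM}, Upmeier--Wang--Zhang \cite{UWZ}, and Xiao--Yuan \cite{XY}. Xiao--Yuan proved that every boundary regular proper map is isometric if $n\ge4$ and $m\le2n-3$, and Xiao \cite{X23} extended this to $m=2n-2$. In \cite{XY} they also gave a non-isometric map for $m=2n$ and suggested that rigidity holds up to $m=2n-1$. Reiter--Son \cite{RS1,RS2} classified all maps for $(n,m)=(2,3)$ and $(3,4)$ and found non-isometric ones in both cases. Hien--Reiter--Son \cite{HRS} treated the codimension one problem in positive signature. In part of the range considered below, the gap theorem of Gao--Ng \cite{GN} bounds the linear span of a map, but it does not determine the map. To our knowledge, $(3,4)$ is the only pair with $n\geq 3$ for which non-isometric maps exist and have been classified.

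Our classification involves the following maps. An \emph{isometric embedding} $\iota\colon\BB^N\to\DIV m$ is a holomorphic map with $\iota^*\partial\bar\partial\log(-\rho')=\partial\bar\partial\log(-\rho)$. For every $N<m$, an example is
\begin{equation}\label{e:I}
I_N(y)=\bigl(y,\ 1-\sqrt{1-yy^t},\ 0,\dots,0\bigr)/\sqrt2 .
\end{equation}
For $0<\mu<1$, the map of D'Angelo \cite{DA} is
\[
W_\mu(z)=\bigl(z_1,\dots,z_{n-1},\ \sqrt{1-\mu}\,z_n,\ \sqrt\mu\,z_nz\bigr)\colon\BB^n\to\BB^{2n}.
\]
Setting $\mu=1$ and omitting the zero component gives the Whitney map $W_1\colon\BB^n\to\BB^{2n-1}$.

Next, put $\hat z=(1,z)\in V=\CC^{n+1}$ and $\hat Z=(1,\sqrt2Z,ZZ^t)\in E=\CC^{m+2}$. We equip $V$ and $E$ with the Hermitian forms of signatures $(n,1)$ and $(m,2)$ for which $\la\hat z,\hat z\ra=\rho(z)$ and $\la\hat Z,\hat Z\ra=\rho'(Z)$. If $m\ge2n$, there are linear isometries $\Lambda\colon\CC^2\otimes V\to E$, where $\CC^2$ is positive definite. For $z\in\BB^n$ there is exactly one $Z\in\DIV m$ with $\hat Z\in\Lambda(\CC^2\otimes\hat z)$, see Lemma~\ref{l:tensor}. We write $Z=T_\Lambda(z)$ and call $T_\Lambda$ a \emph{tensor map}. It is found by solving one quadratic equation.

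Finally, put
\[
M(3)=5,\qquad M(n)=3n-3\quad\text{for } n\ge4.
\]

\begin{theorem}\label{main}
Let $n\ge3$ and $n<m\le M(n)$. Let $U\subset\Sph$ be open and connected, and let $H\colon U\to\mathcal R_m$ be a CR map of class $C^{m-n+1}$.
\begin{enumerate}[(a)]
\item If $H$ is CR transversal at one point, then it is transversal on $U$. It is the boundary value of an algebraic proper holomorphic map $\BB^n\to\DIV m$, which is equivalent to one of the following:
\begin{enumerate}[(i)]
\item an isometric embedding;
\item $\iota\circ W_\mu$, where $\iota$ is an isometric embedding of the target ball of $W_\mu$; here $m\ge2n$ if $\mu=1$, and $m\ge2n+1$ if $\mu<1$;
\item a tensor map $T_\Lambda$; here $m\ge2n$;
\item $P_q(z)=(z_1,q(z_2,\dots,z_n))$, where $q\colon\CC^{n-1}\to\CC^{m-1}$ is a homogeneous quadratic map with
\begin{equation}\label{e:q}
2|q(w)|^2=|w|^4,\qquad q(w)q(w)^t=0;
\end{equation}
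here $(n,m)$ is $(3,4)$, $(3,5)$, $(5,11)$ or $(5,12)$.
\end{enumerate}
\item If $H$ is nowhere CR transversal, then it is equivalent to the map $\frac12(1+\phi,\,i(1-\phi),\,0,\dots,0)$ for a CR function $\phi$ with $|\phi|<1$.
\end{enumerate}
Each family in \textup{(a)} occurs in all the dimensions indicated. For every $n\ge3$ there is a transversal map with $m=M(n)+1$ which is not equivalent to a map of any of these four forms.
\end{theorem}

For $n=3$, the only map in (iv) up to equivalence is
\begin{equation}\label{e:P}
P(z)=\Bigl(z_1,\ z_2z_3,\ \frac{z_3^2-z_2^2}{2},\ \frac{i(z_3^2+z_2^2)}{2}\Bigr),
\end{equation}
with a zero component added if $m=5$. For $m=n+1$ the regularity assumption is $C^2$, and there are two classes of isometric embeddings by \cite{XY}. So the case $(n,m)=(3,4)$ recovers the classification of Reiter--Son \cite{RS2}.

\begin{corollary}\label{cor}
Let $n\ge3$ and $n<m\le M(n)$. Let $H\colon\BB^n\to\DIV m$ be a proper holomorphic map which is $C^{m-n+1}$-smooth up to an open piece of the boundary. Then $H$ is equivalent to one of the maps \textup{(i)--(iv)}. In particular:
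\begin{enumerate}[(a)]
\item If $n\ge4$ and $m\le2n-1$, then $H$ is an isometric embedding.
\item If $n=3$, then $H$ is an isometric embedding or is equivalent to \eqref{e:P}.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (a) confirms the expectation of Xiao--Yuan for $n\ge4$. They also asked whether $1+\rho'\circ H$ is a sum of squared moduli of holomorphic functions when $m$ is small, and gave a counterexample with $m=4n-1$. By Proposition~\ref{p:moduli}, generic tensor maps are counterexamples with $m=2n$, and they depend on at least $n^2+3n-1$ moduli.

We do not know whether $C^2$ regularity suffices when $m>n+1$. For $n=5$ we do not sort the solutions of \eqref{e:q} into equivalence classes.
\end{remark}

The paper is organized as follows. Section~\ref{s:2} describes the projective model and the tensor maps, and reduces the problem to holomorphic maps. In Section~\ref{s:3} we determine the quotient $(\rho'\circ H)/\rho$, first along a Segre variety and then everywhere. Section~\ref{s:4} recovers $H$ from this quotient. Section~\ref{s:5} contains the proof of the corollary and the examples. As in \cite{XY}, we view $\DIV m$ as a submanifold of a generalized ball. The use of Segre varieties as orthogonal linear subspaces goes back to Faran \cite{Fa} and was developed by Gao--Ng \cite{GN}.

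\section{Preliminaries}\label{s:2}

\subsection{The projective model}
Write $X=(X_0,X',X_\infty)\in E$ with $X'\in\CC^m$, and put
\begin{gather*}
\la X,Y\ra=X'\overline{Y'}^t-X_0\bar Y_0-X_\infty\bar Y_\infty,\qquad
\sigma X=(\bar X_\infty,\overline{X'},\bar X_0),\\
B(X,Y)=\la X,\sigma Y\ra=X'Y'^t-X_0Y_\infty-X_\infty Y_0 .
\end{gather*}
The map $Z\mapsto[\hat Z]$ identifies $\DIV m$ with the component $|X_\infty|<|X_0|$ of the set $\{B(X,X)=0,\ \la X,X\ra<0\}$ in $\mathbb{P}E$. The automorphisms of $\DIV m$ are induced by the linear maps which preserve both forms and this component. They act transitively on $\DIV m$ and on $\mathcal R_m$. We shall often use the following fact.
\begin{equation}\label{e:pos}
\parbox{0.85\textwidth}{If $B(X,X)=0$ and $\la X,X\ra<0$, then $X$ and $\sigma X$ span a negative definite plane, and $\{X,\sigma X\}^\perp$ is positive definite.}
\end{equation}
We write $\CC^{a,b}$ for a Hermitian space with $a$ positive and $b$ negative squares. A \emph{kernel} is a function $K(z,\bar w)$, holomorphic in $(z,\bar w)$, such that $K(z,\bar z)$ is real. We identify it with $K(z,\bar z)$. If $K(z,\bar w)=\la G(z),G(w)\ra$ for a holomorphic map $G$ which spans $\CC^{a,b}$, then $K$ has \emph{signature} $(a,b)$ and \emph{rank} $a+b$. The signatures of $\rho'\circ H$ and $(\rho'\circ H)/\rho$ are invariant under equivalence.

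\begin{lemma}\label{l:factor}
Suppose that $\la F(z),F(w)\ra=\la G(z),G(w)\ra$, where $F$ takes values in $E$ and $G$ spans $\CC^{a,b}$, $b\ge1$. Then $a\le m$, $b\le2$, and
\[
F=\Lambda G+\psi\nu
\]
for a linear isometry $\Lambda\colon\CC^{a,b}\to E$, a holomorphic function $\psi$, and a null vector $\nu$ orthogonal to the range of $\Lambda$. If $b=2$ or $a=m$, then $F=\Lambda G$.
\end{lemma}

\begin{proof}
The assignment $F(z)\mapsto G(z)$ extends to a linear map from the span of $F$ onto $\CC^{a,b}$ which preserves the forms. Let $\Lambda$ be a linear right inverse. The kernel of the map is a totally null subspace of $(\operatorname{range}\Lambda)^\perp\cong\CC^{m-a,2-b}$. So it has dimension at most $\min(m-a,2-b)\le1$.
\end{proof}

\subsection{Tensor maps}

\begin{lemma}\label{l:tensor}
For every linear isometry $\Lambda\colon\CC^2\otimes V\to E$, the map $T_\Lambda$ is a well-defined algebraic proper holomorphic map $\BB^n\to\DIV m$. There is a holomorphic map $h\colon\BB^n\to\CC^2\setminus\{0\}$ with $\hat T_\Lambda=\Lambda(h\otimes\hat z)$, and $\rho'\circ T_\Lambda=|h|^2\rho$.
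\end{lemma}

\begin{proof}
For $z\in\BB^n$ the plane $\Lambda(\CC^2\otimes\hat z)$ is negative definite. Hence it is a graph $X'=X_0a+X_\infty b$, where $a$ and $b$ are rational and holomorphic in $z\in\BB^n$, and $|a+sb|^2<1+|s|^2$ for all $s\in\CC$. The points of $\DIV m$ in this plane correspond to the roots of
\[
(a+sb)(a+sb)^t=2s,\qquad |s|<1 .
\]
On $|s|=1$ the left side has modulus less than $2$. By Rouch\'e's theorem there is exactly one root, and it is simple. So it is holomorphic and algebraic in $z$. The formulas follow. The first component of $\hat T_\Lambda$ is $1$, so $|h|$ is bounded below, and $\hat T_\Lambda$ is bounded, so $|h|$ is bounded above. Thus $\rho'\circ T_\Lambda\to0$ at the sphere, and $T_\Lambda$ is proper.
\end{proof}

\subsection{Transversality and regularity}
In this subsection $m>n\ge3$ are arbitrary, and $H\colon U\to\mathcal R_m$ is a CR map of class $C^{r}$, where $r=m-n+1$ and $U$ is connected. By Lewy's theorem, $H$ extends holomorphically to a connected one-sided neighborhood $\Omega\subset\BB^n$ of $U$. We may assume that $\Omega$ is filled by analytic discs attached to $U$. As $\DIV m$ is convex, $H(\Omega)$ lies in its closure.

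\begin{lemma}\label{l:trans}
Either $H$ is transversal everywhere, or it is as in Theorem~\textup{\ref{main}(b)} and $H(\Omega)$ lies in a complex hyperplane disjoint from $\DIV m$.
\end{lemma}

\begin{proof}
Suppose that $H$ is not transversal at $p$. We may assume $H(p)=\frac12(1,i,0,\dots,0)$. The real tangent hyperplane there is $\Re(Z_1-iZ_2)=1$. By convexity, $\Re(H_1-iH_2)\le1$ on $\Omega$, and Hopf's lemma gives $H_1-iH_2\equiv1$. On the hyperplane $Z_1-iZ_2=1$ we have $ZZ^t=Z_1+iZ_2+Z''Z''^t$ with $Z''=(Z_3,\dots,Z_m)$. It follows that
\[
\rho'(Z)\ge2(1-|ZZ^t|)|Z''|^2 .
\]
So $H_3=\dots=H_m=0$ on $U$, and we take $\phi=H_1+iH_2$.
\end{proof}

Regularity of maps into this tube has been studied by Mir \cite{Mi}, Kossovskiy--Lamel--Xiao \cite{KLX}, Xiao \cite{X20}, and Greilhuber--Lamel \cite{GL}. We prove the statement we need, following the scheme of Forstneri\v c \cite{Fo}, Berhanu--Xiao \cite{BX}, and Lamel--Mir \cite{LM}. We use the reflection principle of Lewy and Pinchuk (see \cite{BER}) in this form: if $f$ and $g$ are continuous and CR near $p\in\Sph$, and $f=\Theta(z,\bar z,\bar g)$ with $\Theta$ holomorphic near $(p,\bar p,\overline{g(p)})$, then $f$ extends holomorphically across $p$.

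\begin{lemma}\label{l:reg}
If $H$ is transversal, then it extends holomorphically across some point of $U$.
\end{lemma}

\begin{proof}
We shrink $U$ freely, and assume $z_n\ne0$ on it. Put $F=\hat H$ and $L_j=\bar z_n\partial_j-\bar z_j\partial_n$ for $j<n$. For $|\alpha|\le r$, the vector $L^\alpha F$ is a polynomial in $\bar z$ and in continuous CR functions, namely the derivatives of $F$. Put
\[
O_l=\operatorname{span}\{L^\alpha F\mid|\alpha|\le l\},\qquad \tilde O_l=O_l+\CC\,\sigma F,\qquad 1\le l\le r .
\]
We may assume that these spaces have constant dimensions. Differentiating $\la F,F\ra=0$ and using $B(F,F)=0$, we get $\tilde O_l\subset F^\perp$. The matrix $\la L_iF,L_jF\ra$ is positive definite by transversality. The vector $\sigma F$ is null, and it is not proportional to $F$ because $|HH^t|<1$. Hence $\dim\tilde O_1=n+1$.

Suppose that $\tilde O_r=F^\perp$. Then the equations $\la X,L^\alpha F\ra=0$, $B(X,X)=0$, $X_0=1$ have Jacobian of rank $m+2$ at $X=F$. By the implicit function theorem, $F$ is a holomorphic function of the $\overline{L^\alpha F}$, and the reflection principle applies.

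Otherwise, since $\dim F^\perp=n+r$, we have $\tilde O_l=\tilde O_{l+1}$ for some $l<r$. Then $O_{l+1}$ equals $O_l$ or $\tilde O_l$. In both cases it is a $C^1$ bundle invariant under the $L_j$, because $L_j\sigma F=0$. So $\mathcal K=O_{l+1}^\perp$ is invariant under the $\bar L_j$. Its coordinates in a chart of the Grassmannian are therefore CR functions. They are also rational functions of the $\overline{L^\alpha F}$, so $\mathcal K$ is real analytic.

Now $F$ is a section of $\mathcal N=\mathcal K\cap\mathcal K^\perp$. We may assume that $\mathcal N$ is a real analytic bundle and that $B|_{\mathcal N}$ has constant rank. As $\mathcal N$ is totally null, its rank is at most two. If its rank is one, or if $B|_{\mathcal N}\ne0$, then the line $\CC F$ is real analytic, since $B(F,F)=0$. In the remaining case $\mathcal N+\sigma\mathcal N$ is totally null, so $\mathcal N=\sigma\mathcal N$ is spanned by $F$ and $\sigma F$. The real analytic bundle map $\mathcal N\to E/\mathcal N$ induced by $\bar L_1$ kills $F$. It does not kill $\sigma F$, since $\bar L_1\sigma F=\sigma L_1F$ is a positive vector. So its kernel $\CC F$ is again real analytic. In all cases $H$ is a real analytic CR map on an open set.
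\end{proof}

\section{Segre varieties, geometric rank, and the mapping equation}\label{s:3}

In Sections~\ref{s:3} and \ref{s:4} we assume $n\ge3$ and $n<m\le M(n)$. The map $H$ is transversal and holomorphic on a small ball $\mathcal U$ centered at a point of $\Sph$, and all sets in $\CC^n$ are tacitly intersected with $\mathcal U$. A \emph{lift} of $H$ is a map $F=f\hat H$, where $f$ is holomorphic without zeros. It satisfies $B(F,F)=0$ and the \emph{mapping equation}
\begin{equation}\label{e:me}
\la F(z),F(w)\ra=Q(z,\bar w)\,(z\bar w^t-1),
\end{equation}
where $Q$ is a kernel without zeros and $Q(z,\bar z)>0$. The aim of this section is the following result.

\begin{proposition}\label{p:Q}
Near some point of $\Sph$ there is a lift of $H$ for which one of the following holds:
\begin{enumerate}[(1)]
\item $Q=1$;
\item $Q=|h_1|^2+|h_2|^2$, where $h$ is holomorphic and $h\otimes\hat z$ spans $\CC^2\otimes V$;
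\item $Q$ is a Hermitian form in $\hat z$ with at least two positive squares.
\end{enumerate}
\end{proposition}

\subsection{Normalization along a Segre variety}
Put $k=n-1$. Let $d=2k-1$ if $k\ge3$, and $d=2$ if $k=2$, so that $m-n\le d$. The Segre variety of $w$ is $\Sigma_w=\{z\mid z\bar w^t=1\}$. For $p\in\Sph$ we have $\Sigma_p=p+\mathcal T_p$, where $\mathcal T_p\cong\CC^k$ is the complex tangent space. Let $A_p$ be the complex Hessian of $\log Q$ restricted to $\mathcal T_p$. This is the Ahlfors-type tensor of Lamel--Son \cite{LS} and Reiter--Son \cite{RS2}, and its rank is the geometric rank of $H$ at $p$. Define a kernel $K$ near $0\in\mathcal T_p$ by
\begin{equation}\label{e:K}
1+K(x,\bar y)=\frac{Q(p+x,\bar p+\bar y)\,Q(p,\bar p)}{Q(p+x,\bar p)\,Q(p,\bar p+\bar y)} .
\end{equation}
Then $K(x,0)=0$, and the part of $K$ of bidegree $(1,1)$ is $A_p$.

\begin{lemma}\label{l:Phi}
There is a holomorphic germ $\Phi$ with values in $\CC^{d,1}$ such that
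\begin{equation}\label{e:Phi}
K(x,\bar y)\,x\bar y^t=\la\Phi(x),\Phi(y)\ra .
\end{equation}
\end{lemma}

\begin{proof}
Choose the lift with $Q(\cdot,\bar p)=1$. Then $\la F(p+x),F(p+y)\ra=(1+K)\,x\bar y^t$. In particular $F(p+x)\in F(p)^\perp$. Let $\tilde F(x)$ be its class in $F(p)^\perp/\CC F(p)\cong\CC^{m-1,1}$. Differentiating in $\bar y_j$ at $y=0$ gives $\la\tilde F(x),\partial_j\tilde F(0)\ra=x_j$. So the $k$ vectors $\partial_j\tilde F(0)$ are orthonormal. Take for $\Phi$ the projection of $\tilde F$ to their orthogonal complement $\CC^{m-n,1}\subset\CC^{d,1}$.
\end{proof}

\subsection{Isometric embeddings}
The next lemma is a boundary characterization of isometries of the kind considered in \cite{HLTX,RS2}. In our range it has a short direct proof.

\begin{lemma}\label{l:iso}
If $A_p=0$ for all $p\in\Sph\cap\mathcal U$, then $Q=1$ for a suitable lift.
\end{lemma}

\begin{proof}
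Put $u=\log Q$. We first recall the classical argument (cf.\ \cite{Be}) that $u|_{\Sph}$ is the real part of a CR function. Let $\beta$ be the pull-back of $i(\bar\partial-\partial)u$ to $\Sph$, and let $\theta$ be a contact form. By assumption $d\beta$ vanishes on $\ker\theta$, so $d\beta=\theta\wedge\gamma$. Differentiating gives $d\theta\wedge\gamma=0$ on $\ker\theta$. This bundle has real rank at least four, so $\gamma$ vanishes on it and $d\beta=0$. If $\beta=dv$, then $u+iv$ is a real analytic CR function.

After changing the lift we thus have $u=0$ on $\Sph$. If $u\not\equiv0$, write $u=\rho^ju_1$ with $j\ge1$ and $u_1(p)\ne0$ for some $p\in\Sph$. Since $A_p=0$, we have $j\ge2$. At this point $p$,
\[
K|x|^2=u_1(p)|x|^{2j+2}+O(|x|^{2j+3}).
\]
By \eqref{e:Phi}, the Taylor coefficients of $\Phi$ of degree $j+1$ are mutually orthogonal, non-null, and of the same sign. Their number is at least $\binom{k+2}{3}\ge2k>d$, which is impossible in $\CC^{d,1}$.
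\end{proof}

\subsection{Positive geometric rank}
The first assertion of the next lemma is Huang's lemma \cite{Hu}. The second is a special case of its refinement by Xiao \cite{X23}. We give a different proof, based on the theorem of Kochen--Specker \cite{KS}. That theorem provides a finite set of lines in $\RR^3$, no subset of which contains exactly one line from each orthogonal triple in the set.

\begin{lemma}\label{l:KS}
Let $K'\not\equiv0$ be a kernel near $0\in\CC^k$ with $K'|x|^2=\la\Psi,\Psi\ra$, where $\Psi$ is holomorphic with values in $\CC^{a,b}$. Then $a+b\ge k$. If $k\ge3$, then $(a,b)\ne(k-1,1)$.
\end{lemma}

\begin{proof}
By real analyticity, any finite set of nonzero vectors can be moved, by a unitary map and a small dilation, so that $K'$ vanishes at none of them. Let $e_1,\dots,e_k$ be orthogonal with $K'(e_j)\ne0$. Then the $\Psi(e_j)$ are mutually orthogonal and non-null, with the signs of the $K'(e_j)$. So $a+b\ge k$.

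If $(a,b)=(k-1,1)$, then $K'$ is negative at exactly one vector of each such frame. Fix a frame with $K'(e_1)<0$, and let $Y$ be the span of $e_1,e_2,e_3$. Any small orthogonal triple in $Y$ on which $K'$ has no zero can be completed by $e_4,\dots,e_k$. So $K'$ is negative at exactly one of its members. Now choose one vector on each line of the Kochen--Specker set, and move these vectors inside $Y$ so that $K'$ vanishes at none of them. This gives a contradiction.
\end{proof}

\begin{lemma}\label{l:key}
Suppose that $A=A_p\ne0$. Then $A$ has a positive eigenvalue and is not a multiple of $|x|^2$. Moreover, $K=|\phi|^2$ or $K=|g|^2A$ for a holomorphic germ $\phi$ or $g$.
\end{lemma}

\begin{proof}
Choose unitary coordinates with $A=\sum a_j|x_j|^2$. Write $K=\sum g_j(x)\bar y_j+O(|y|^2)$, so that $g_j=a_jx_j+O(|x|^2)$. For $i\le j$ let $\Phi_{ij}$ be the coefficient of $x_ix_j$ in $\Phi$. Comparing coefficients of $\bar y_i\bar y_j$ in \eqref{e:Phi}, we obtain
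\begin{equation}\label{e:coef}
\la\Phi(x),\Phi_{jj}\ra=g_jx_j,\qquad \la\Phi(x),\Phi_{ij}\ra=g_ix_j+g_jx_i\quad(i<j).
\end{equation}
So the $\Phi_{ij}$ are mutually orthogonal, with squared norms $a_j$ for $i=j$ and $a_i+a_j$ for $i<j$. At most $d$ of these numbers are positive, and at most one is negative. If $A\ge0$ has rank $\kappa$, then $\kappa k-\binom\kappa2$ of them are positive. After reordering, three cases remain.
\begin{enumerate}[(A)]
\item $A\ge0$ has rank one.
\item $A\ge0$ has rank two, $k\ge3$, and $d$ of the $\Phi_{ij}$ are positive.
\item $a_1<0$ and $a_j\ge-a_1$ for $j\ge2$. If $s$ of these inequalities are strict, then $\binom k2+s\le d$. So $k\le4$, and $s\le1$ if $k=4$.
\end{enumerate}
This proves the first assertion. Put $J=\{j\mid a_j\ne0\}$.

\emph{Step 1: $g_j=0$ for $j\notin J$.} This concerns cases (A) and (B). For $j,l\notin J$ the vectors $\Phi_{jl}$ are null. In case (B), and in case (A) with $k=2$, they are orthogonal to $d$ positive vectors. So they vanish, and $g_j=0$ by \eqref{e:coef}. In case (A) with $k\ge3$ they span at most a line. Suppose $g_j\ne0$ for some $j\notin J$, and choose $l\notin J$ with $l\ne j$. Then there are constants $c,c'$ with $g_lx_l=c\,g_jx_j$ and $g_jx_l+g_lx_j=c'g_jx_j$. This gives $g_j\,(x_l^2-c'x_jx_l+cx_j^2)=0$, which is absurd.

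\emph{Step 2: an identity.} For $i,j\in J$ put
\[
\phi_j=g_j/a_j,\qquad \chi_{ij}=\phi_ix_j-\phi_jx_i,\qquad K'=K-\sum_{j\in J}a_j|\phi_j|^2 .
\]
If $i,j\in J$ and $a_i+a_j=0$, then we are in case (C), and the null vector $\Phi_{ij}$ is orthogonal to the negative vector $\Phi_{11}$. So $\Phi_{ij}=0$, and $\chi_{ij}=0$ by \eqref{e:coef}. If $a_i+a_j\ne0$, put $c_{ij}=a_ia_j/(a_i+a_j)$. Then
\[
a_i|\phi_ix_j|^2+a_j|\phi_jx_i|^2-\frac{|g_ix_j+g_jx_i|^2}{a_i+a_j}=c_{ij}|\chi_{ij}|^2 .
\]
Let $\Psi$ be the projection of $\Phi$ to the orthogonal complement of the non-null $\Phi_{ij}$. From \eqref{e:Phi}, \eqref{e:coef} and Step~1 we get
\begin{equation}\label{e:schur}
K'|x|^2=\la\Psi,\Psi\ra-\sum c_{ij}|\chi_{ij}|^2 ,
\end{equation}
where the sum is over $i<j$ in $J$ with $a_i+a_j\ne0$.

\emph{Step 3: the three cases.} In case (A) the sum is empty and $\Psi$ takes values in $\CC^{d-k,1}$. This space is $\CC^{k-1,1}$ if $k\ge3$, and $\CC^{0,1}$ if $k=2$. By Lemma~\ref{l:KS}, $K'=0$. So $K=a_1|\phi_1|^2$.

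In case (B), $\Psi$ takes values in $\CC^{0,1}$. The right side of \eqref{e:schur} is a sum of two negative squares, and $2<k$. So $K'=0$ and then $\chi_{12}=0$. Thus $\phi_1=gx_1$ and $\phi_2=gx_2$ for some $g$, and $K=|g|^2A$.

In case (C), $\Psi$ takes values in a positive definite space of dimension $d-\binom k2-s$. We have $c_{1j}<0$ whenever it is defined, and $c_{ij}>0$ for $2\le i<j$. Note that
\begin{equation}\label{e:koszul}
x_1\chi_{ij}=x_i\chi_{1j}-x_j\chi_{1i}.
\end{equation}
In particular $\chi_{ij}=0$ if $a_i=a_j=-a_1$. So the right side of \eqref{e:schur} has at most $d-\binom k2$ positive squares, and at most $k-2$ negative ones. For $k=2,3,4$ these bounds are $(1,0)$, $(2,1)$, $(1,2)$. In each case Lemma~\ref{l:KS} gives $K'=0$. Put $\Xi=\sum_j|\chi_{1j}|^2$. By \eqref{e:schur} and \eqref{e:koszul}, there are constants $C,C'$ with
\[
|x_1|^2\,\Xi\le C|x_1|^2\sum_{2\le i<j}|\chi_{ij}|^2\le C'(|x_2|^2+\dots+|x_k|^2)\,\Xi .
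\]
So $\Xi$ vanishes on an open set, and hence identically. Thus $\phi_j=gx_j$ for all $j$, and $K=|g|^2A$.
\end{proof}

\subsection{From Segre varieties to the whole space}
By Lemma~\ref{l:iso} we may now assume that $A_p\ne0$ for all $p\in\Sph\cap\mathcal U$. Let $\mathcal Q$ be the vector space spanned by the functions $Q(\cdot,\bar w)$, $w\in\mathcal U$.

\begin{lemma}\label{l:lines}
The restriction of $\mathcal Q$ to any complex line has dimension at most two.
\end{lemma}

\begin{proof}
Let $\ell$ be a line with $p\in\ell\subset\Sigma_p$. By \eqref{e:K} and Lemma~\ref{l:key}, $Q$ has rank at most two on $\ell\times\Sigma_p$. In other words, the determinants
\[
\det\bigl(Q(z+t_ix,\bar w+\eta_j)\bigr)_{i,j=1}^3,\qquad t_i\in\CC,\quad x\bar w^t=0,\quad z\eta_j^t=0,
\]
vanish when $z=w\in\Sph$. They are holomorphic near the zero section of a holomorphic vector bundle over $\{(z,\bar w)\mid z\bar w^t=1\}$. The sphere is maximally totally real in this manifold, so they vanish identically. Fix $p$. We have shown:
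\begin{equation}\label{e:cross}
\parbox{0.85\textwidth}{If $z,w$ are near $p$ and $z\in\ell\subset\Sigma_w$, then $Q$ has rank at most two on $\ell\times\Sigma_z$.}
\end{equation}

For a line $\ell$ not through the origin, put $\ell^*=\{w\mid\ell\subset\Sigma_w\}$. This is an affine subspace of codimension two. As $A_p$ is not a multiple of $|x|^2$, there are orthogonal vectors $x_0,y_0\in\mathcal T_p$ with $A_p(x_0,\bar y_0)\ne0$. For $\ell=p+\CC x_0$ we have $p+\CC y_0\subset\ell^*$, so $Q$ has rank at least two on $\ell\times\ell^*$. The same holds for all nearby lines $\ell$.

Fix such a line. If $z\in\ell$ is near $p$, then $\ell^*\subset\Sigma_z$. By \eqref{e:cross}, the functions $Q(\cdot,\bar w)|_\ell$ with $w\in\ell^*$ span a plane, and this plane contains $Q(\cdot,\bar w)|_\ell$ for all $w\in\Sigma_z$. As $z$ varies in $\ell$, the hyperplanes $\Sigma_z$ sweep out a set with interior points. So the plane contains $\mathcal Q|_\ell$. This proves the lemma for an open set of lines, and analytic continuation gives it for all lines.
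\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:Q}]
Suppose first that $\dim\mathcal Q\le2$. Since $A_p$ has a positive eigenvalue, $Q=|h_1|^2+|h_2|^2$ with $h_1,h_2$ linearly independent. If $h\otimes\hat z$ spans $\CC^2\otimes V$, we have (2). Otherwise $h_1l_2=h_2l_1$ for some nonzero affine functions $l_1,l_2$. Near a generic point of $\Sph$ we can then change the lift to get $Q=|l_1|^2+|l_2|^2$, which is (3).

Now let $f_0,f_1,f_2\in\mathcal Q$ be linearly independent. We use a local form of the fundamental theorem of projective geometry. The map $[f_0:f_1:f_2]$ sends lines into lines. If it had generic rank one, its image would locally be the image of a line, contradicting independence. So it has rank two at a generic point of $\Sph$. Take this point as the origin of affine coordinates. We may assume that $f_0(0)\ne0$, that $f_1(0)=f_2(0)=0$, and that the linear parts $l_1,l_2$ of $f_1,f_2$ are independent.

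On each line through $0$, the functions $f_1,f_2$ are linearly dependent by Lemma~\ref{l:lines}. So $l_2f_1=l_1f_2$, and $f_j=hl_j$ with $h(0)=1$. On a generic line near $0$, the functions $l_1,l_2$ span all affine functions. By Lemma~\ref{l:lines}, $f/h$ is affine on such lines for every $f\in\mathcal Q$, and hence it is affine. So $Q(z,\bar w)/(h(z)\overline{h(w)})$ is affine in $z$, and by symmetry in $\bar w$. After changing the lift, $Q$ is a Hermitian form in $\hat z$. If $A_p(x)>0$, then $Q$ is positive definite on the span of $\hat p$ and $(0,x)$. This is (3).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:4}

By Lemmas~\ref{l:trans} and \ref{l:reg}, we only need to treat the maps in Proposition~\ref{p:Q}. It suffices to identify $H$ with one of the maps (i)--(iv) on an open subset of $\Omega$, since equality then holds on all of $\Omega$. We put $R=Q\rho=\la F,F\ra$. The existence and sharpness statements are proved in Section~\ref{s:5}.

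\subsection{Maps which factor through a ball}
We use Mok's extension theorem \cite{M12}: a germ of an isometric embedding from a ball into $\DIV m$ extends to an algebraic proper holomorphic isometric embedding of the whole ball.

\begin{lemma}\label{l:ball}
Suppose that $R=|g|^2-1$, where $g\colon\BB^n\to\BB^N$ is a polynomial proper map such that $\hat g=(1,g)$ spans $\CC^{N,1}$. If $N<m$, then $H=\iota\circ g$ for an isometric embedding $\iota\colon\BB^N\to\DIV m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:factor}, $F=\Lambda\hat g+\psi\nu$. As $N<m$, we can take $\nu\ne0$, with $\psi=0$ if necessary. Fix $z^0\in\BB^n\cap\mathcal U$ and put $X=F(z^0)$. The null vector $\nu$ is orthogonal to $X$, so $B(\nu,X)\ne0$ by \eqref{e:pos}. Hence the equation
\[
B(\Lambda\hat y+t\nu,\Lambda\hat y+t\nu)=0
\]
has a unique holomorphic solution $t(y)$ near $g(z^0)$ with value $\psi(z^0)$ there, and $t\circ g=\psi$ near $z^0$. The vector $\Lambda\hat y+t(y)\nu$ has squared norm $|y|^2-1$. So it defines a germ of an isometric embedding $\iota$ with $H=\iota\circ g$, and Mok's theorem applies.
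\end{proof}

The next lemma deals with the borderline case $N=m$. Put
\[
N_\kappa=(\kappa+1)(n-\kappa)+\binom{\kappa+1}{2},\qquad 1\le\kappa\le n .
\]
This sequence is nondecreasing, with $N_1=2n-1$, $N_2=3n-3$ and $N_3=4n-6$.

\begin{lemma}\label{l:whitney}
Let $\kappa\in\{1,2\}$ and write $z=(u,w)\in\CC^\kappa\times\CC^{n-\kappa}$. If $Q=1+|u|^2$, then $m>N_\kappa$.
\end{lemma}

\begin{proof}
The kernel $R=-1+|w|^2+|u|^2|w|^2+|u|^4$ has signature $(N_\kappa,1)$. So $m\ge N_\kappa$. Suppose that $m=N_\kappa$. By Lemma~\ref{l:factor},
\[
F=X+Y_0w+\sum_{a=1}^\kappa u_aY_aw+\Gamma(u\otimes u).
\]
Here $\la X,X\ra=-1$, and $Y_0,\dots,Y_\kappa,\Gamma$ are linear isometries whose ranges are orthogonal to each other and to $X$. These ranges span a space $E_+$ of dimension $m$.

The four terms of $F$ have bidegrees $(0,0)$, $(0,1)$, $(1,1)$, $(2,0)$ in $(u,w)$. The sums of two of these bidegrees are all distinct. Hence $B(F,F)=0$ implies that $B$ vanishes on each pair of terms. In particular $E_+\perp\sigma X$. So $E_+=\{X,\sigma X\}^\perp$, and $\sigma$ is an antiunitary map of $E_+$ onto itself. If $\kappa=1$, the same relations show that $\sigma$ maps the range of $\Gamma$ into $E_+^\perp$, a contradiction.

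Let $\kappa=2$ and put $\omega_{ab}(w,w')=B(Y_aw,Y_bw')$. The relations say that $\omega_{aa}=0$, that every $\omega_{ab}$ is skew, and that
\begin{equation}\label{e:syz}
B\bigl(Y_0w,\Gamma(u\otimes u)\bigr)=0,\qquad \sum_{a=1}^2u_aB\bigl(Y_aw,\Gamma(u\otimes u)\bigr)=0 .
\end{equation}
Some nontrivial linear combination of $\omega_{01}$ and $\omega_{02}$ is degenerate. After a unitary change of $u$, there is therefore a unit vector $w$ with $\omega_{02}(w,\cdot)=0$. Then $\sigma Y_0w$ is orthogonal to the ranges of $Y_0$, $Y_2$ and $\Gamma$, so it lies in the range of $Y_1$. Thus the functional $\omega_{01}(w,\cdot)$ has norm one. By skewness, so has $\omega_{10}(w,\cdot)$. Hence the unit vector $\sigma Y_1w$ lies in the range of $Y_0$.

It follows that $\omega_{12}(w,\cdot)=0$ and that $B(Y_1w,\cdot)$ vanishes on the range of $\Gamma$. By skewness, $\omega_{20}(w,\cdot)=\omega_{21}(w,\cdot)=0$. By \eqref{e:syz}, $B(Y_2w,\cdot)$ vanishes on the range of $\Gamma$. So $\sigma Y_2w\perp E_+$, a contradiction.
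\end{proof}

\subsection{Cases (1) and (2)}
In case (1), Lemma~\ref{l:ball} with $g(z)=z$ shows that $H$ is an isometric embedding. In case (2), we have $R=\la h\otimes\hat z,h\otimes\hat z\ra$, and $h\otimes\hat z$ spans $\CC^2\otimes V\cong\CC^{2n,2}$. Lemma~\ref{l:factor} gives $m\ge2n$ and $F=\Lambda(h\otimes\hat z)$. So $H=T_\Lambda$.

\subsection{Case (3)}

\begin{lemma}\label{l:forms}
In case \textup{(3)}, up to an automorphism of $\BB^n$ and a constant factor, $Q$ is one of the following:
\begin{enumerate}[(3a)]
\item $1+\mu|z_n|^2$, with $0<\mu\le1$;
\item $1-|z_1|^2+|z_2|^2+\dots+|z_n|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use homogeneous coordinates $z=(z_0,\dots,z_n)\in V$. Then $\rho$ and $Q$ are Hermitian forms on $V$, and $R=\la G,G\ra$ for a homogeneous quadratic map $G$ which spans a space $\CC^{a,b}$. By Lemma~\ref{l:factor}, $a\le M(n)$ and $b\le2$. Note that $M(n)<\binom{n+1}{2}$. For $z\in V$ consider the Hermitian form
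\[
R_z(v)=\la dG_z(v),dG_z(v)\ra=Q(z)\rho(v)+\rho(z)Q(v)+2\Re\bigl(Q(v,\bar z)\la z,v\ra\bigr).
\]

\emph{Step 1: $R_z$ has at most one negative square if $z$ lies in the closure of $\{R<0\}$.} This is clear if $b\le1$. If $b=2$, then $F=\Lambda G$ is a polynomial map, and $B(F,F)=0$ on all of $V$. If $R(z)<0$, the range of $dF_z$ is then orthogonal to the negative vector $\sigma F(z)$. The claim follows, and it passes to the closure.

\emph{Step 2: $Q>0$ on $\{\rho<0\}$.} This set is connected and $Q$ is positive somewhere on it. If the claim fails, there is thus a point $z$ in the closure of $\{R<0\}$ with $\rho(z)<0$ and $Q(z)=0$. At this point
\[
R_z(v)=\rho(z)\,Q\Bigl(v+\frac{\la v,z\ra}{\rho(z)}\,z\Bigr).
\]
The substitution is invertible. So $R_z$ has at least two negative squares, contradicting Step~1.

\emph{Step 3: $Q$ can be brought into the form}
\begin{equation}\label{e:diag}
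Q=|z_0|^2+\sum_{j=1}^n\mu_j|z_j|^2,\qquad \rho=-|z_0|^2+\sum_{j=1}^n|z_j|^2,\qquad \mu_j\ge-1 .
\end{equation}
If $Q$ is positive on all nonzero null vectors, then $Q/(-\rho)$ attains its minimum on $\{\rho<0\}$ at some $e_0$. The space $e_0^\perp$ is then also $Q$-orthogonal to $e_0$. Diagonalizing $Q$ on it gives \eqref{e:diag}.

Otherwise $Q(e)=0$ for a null vector $e\ne0$. As $e$ minimizes $Q$ on $\{\rho\le0\}$, there is $t\ge0$ such that $e$ lies in the kernel of $Q+t\rho$. Every vector outside $e^\perp$ is congruent to a null vector modulo $e$, so $Q+t\rho\ge0$. We can therefore choose a null vector $e'$ with $\la e',e\ra=1$ which is $(Q+t\rho)$-orthogonal to $e^\perp$. Diagonalizing on $\{e,e'\}^\perp$, we get coordinates in which
\[
\rho=\rho_0+\sum_{j\ge2}|z_j|^2,\qquad Q=-t\rho_0+c|z_0|^2+\sum_{j\ge2}\mu_j|z_j|^2,
\]
where $\rho_0=2\Re(z_0\bar z_1)$, $c\ge0$ and $\mu_j\ge-t$. If $c=0$, then $t>0$ by Step~2, and diagonalizing $\rho_0$ gives \eqref{e:diag}.

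Suppose that $c>0$. Then
\[
R=\rho_0\,(c|z_0|^2-t\rho_0)+\sum_{j\ge2}|z_j|^2\bigl(c|z_0|^2+(\mu_j-t)\rho_0\bigr)+\sum_{i,j\ge2}\mu_j|z_iz_j|^2 .
\]
Let $z=(z_0,z_1,0,\dots,0)$ with $\rho_0(z)<0$. For the form $R_z$, the vector $z$ is negative and is orthogonal to the $j$th basis vector for $j\ge2$. Step~1 gives $c|z_0|^2+(\mu_j-t)\rho_0\ge0$ for all such $z$, so $\mu_j\le t$. If $t=0$, then $Q$ has rank one, which is excluded. If $t>0$, the first term of $R$ has signature $(1,2)$, since its matrix is indefinite with determinant $2c^2t^3>0$. No other term can then be indefinite, so all $\mu_j=t$. This gives $a=1+(n-1)+\binom n2=\binom{n+1}2$, a contradiction.

\emph{Step 4: counting squares.} From \eqref{e:diag},
\[
R=-|z_0|^4+\sum_j(1-\mu_j)|z_0z_j|^2+\sum_j\mu_j|z_j|^4+\sum_{1\le i<j}(\mu_i+\mu_j)|z_iz_j|^2 .
\]
Step~1 at $z=(1,0,\dots,0)$ gives $\mu_j\le1$ for all $j$.

Suppose that some $\mu_j$, say $\mu_1$, is negative. As $b\le2$, we have $\mu_j\ge-\mu_1$ for $j\ge2$. If $\mu_1=-1$, we obtain (3b). If $\mu_1>-1$, then for each $j\ge2$ one of $1-\mu_j$ and $\mu_1+\mu_j$ is positive. The monomial $z_0z_1$ and the monomials $z_iz_j$ with $2\le i\le j$ also give positive squares. So $a\ge\binom{n+1}2$, a contradiction.

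Suppose that all $\mu_j\ge0$, and that $\kappa\ge1$ of them are positive. Then
\[
a=N_\kappa+\#\{j\mid0<\mu_j<1\}.
\]
Since $N_3>M(n)$, we have $\kappa\le2$. If $\kappa=2$, then $m=N_2$ and both positive $\mu_j$ equal $1$. This is excluded by Lemma~\ref{l:whitney}. If $\kappa=1$, we obtain (3a).
\end{proof}

\subsubsection*{Subcase \textup{(3a)}}
Here $R=|W_\mu|^2-1$. If $\mu=1$, then $m>2n-1$ by Lemma~\ref{l:whitney}. If $\mu<1$, then $m\ge2n$. So Lemma~\ref{l:ball} shows that $H$ is of type (ii), unless $\mu<1$ and $m=2n$.

In that case put $h=(1,\sqrt\mu\,z_n)$. The map $h\otimes\hat z$ spans a hyperplane in $\CC^2\otimes V$. This hyperplane is nondegenerate, because $R=|h|^2\rho$ has signature $(2n,1)$. By Lemma~\ref{l:factor}, $F=\Lambda(h\otimes\hat z)$ for an isometry $\Lambda$ defined on the hyperplane. By Witt's theorem, $\Lambda$ extends to $\CC^2\otimes V$. So $H$ is a tensor map.

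\subsubsection*{Subcase \textup{(3b)}}
With $w=(z_2,\dots,z_n)$, the kernel $R=|w|^4-(1-|z_1|^2)^2$ has signature $(1+\binom n2,2)$. By Lemma~\ref{l:factor},
\[
F=X+\sqrt2\,z_1Y+z_1^2Y'+\Gamma(w\otimes w).
\]
Here $X,Y,Y'$ are orthogonal with squared norms $-1,1,-1$, and $\Gamma$ is an isometry into their orthogonal complement. Since $R<0$ on the connected set $\BB^n$, the map $[F]$ sends all of $\BB^n$ into $\DIV m$. So we may assume $X=(1,0,0)$.

Setting $w=0$ in $B(F,F)=0$ gives $B(X,Y)=0$ and $B(X,Y')=-B(Y,Y)$. Thus $Y$ is a unit vector in $\CC^m$, while $Y'=(0,y,c)$ with $c=B(Y,Y)$. Now $|c|\le1$ and $|y|^2-|c|^2=-1$. So $y=0$ and $|c|=1$, which means that $Y$ is a multiple of a real vector. After a rotation of $z_1$ and a real orthogonal map of $\CC^m$, we get
\[
F=\bigl(1,\ \sqrt2\,z_1,\ \sqrt2\,q(w),\ z_1^2\bigr),
\]
where $q$ satisfies \eqref{e:q}. That is, $H=P_q$.

It remains to determine the dimensions. From $1+\binom n2\le m\le M(n)$ we get $n\le5$, and $m\in\{11,12\}$ if $n=5$. We regard $\Gamma$ as an isometry from the space of symmetric $k\times k$ matrices $S$ into $\CC^{m-1}$, with range $\mathcal Y$. The quadratic form $\beta(S)=\Gamma(S)\Gamma(S)^t$ vanishes on the matrices of rank one, so it is a linear combination of $2\times2$ minors. Its singular values are at most $1$. The value $1$ has multiplicity at least
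\[
\dim(\mathcal Y\cap\overline{\mathcal Y})\ge n(n-1)-(m-1).
\]

Let $n=4$. Then this multiplicity is at least $4$. By Takagi's factorization we may assume that $\beta=2\sum c_l(S_{ii}S_{jj}-S_{ij}^2)$, where $\{i,j,l\}=\{1,2,3\}$ and $c_1\ge c_2\ge c_3\ge0$. In the orthonormal coordinates $\sqrt2S_{ij}$, $S_{ii}$, the matrix of $\beta$ is
\[
\begin{pmatrix}-c_1&0&0\\0&-c_2&0\\0&0&-c_3\end{pmatrix}\oplus
\begin{pmatrix}0&c_3&c_2\\c_3&0&c_1\\c_2&c_1&0\end{pmatrix}.
\]
Its columns have norm at most one, so $c_1^2+c_2^2\le1$. If $c_2>0$, then all $c_l<1$. If $c_2=0$, then the matrix has rank at most three. In both cases the multiplicity is at most three. So $n=4$ is impossible.

Let $n=3$. Then $\beta$ is a multiple of $\det S$, and its three singular values coincide. The multiplicity of $1$ is at least $2$, so they all equal $1$, and $\mathcal Y=\overline{\mathcal Y}$. Hence $\beta$ is unique up to a phase, which we remove by rotating $w$. The isometry $\Gamma$ is then unique up to a real orthogonal map. So $H$ is equivalent to \eqref{e:P}. This completes the classification.

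\section{Proof of Corollary~\ref{cor}, moduli, and examples}\label{s:5}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $H$ be $C^{m-n+1}$-smooth up to a connected open set $U\subset\Sph$. The singular part of $\partial\DIV m$ is $\{e^{i\theta}x\mid x\in\RR^m,\ |x|=1\}$. If it contained $H(U)$, then $\bar H=H/(HH^t)$ would also be CR, and $H$ would be constant. So we may shrink $U$ to get $H(U)\subset\mathcal R_m$. By Lemma~\ref{l:trans}, $H$ is transversal, and Theorem~\ref{main} applies.
\end{proof}

An algebraic proper map extends holomorphically across a generic boundary point. So, by the same argument, it induces a transversal CR map into $\mathcal R_m$, whatever the value of $m$. The families (i)--(iii) therefore occur in the stated dimensions, by \eqref{e:I} and Lemma~\ref{l:tensor}.

Call a tensor map \emph{nondegenerate} if $h\otimes\hat z$ spans $\CC^2\otimes V$. In this case $\rho'\circ T_\Lambda$ has signature $(2n,2)$. So $T_\Lambda$ is not of type (i) or (ii), and $1+\rho'\circ T_\Lambda$ is not a sum of squared moduli.

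\begin{proposition}\label{p:moduli}
Two nondegenerate tensor maps $T_\Lambda$ and $T_{\Lambda'}$ are equivalent if and only if $\Lambda'=\tau\Lambda(u\otimes\gamma)$, where $u\in U(2)$, $\gamma\in U(n,1)$, and $\tau\in O(m,2)$ preserves $\DIV m$. For $m=2n$, a generic $\Lambda$ gives a nondegenerate map, and the equivalence classes have real codimension at least $n^2+3n-1$ in the manifold of all $\Lambda$.
\end{proposition}

\begin{proof}
We have $T_{\tau\Lambda(u\otimes\gamma)}=\tau\circ T_\Lambda\circ\gamma$. Conversely, suppose that $T_\Lambda=T_{\Lambda'}$. Then $\Lambda(h\otimes\hat z)=\Lambda'(h'\otimes\hat z)$, so $|h|^2=|h'|^2$ and $h=uh'$ for some $u\in U(2)$. By nondegeneracy, $\Lambda'=\Lambda(u\otimes1)$.

Let $m=2n$. If $T_\Lambda$ is degenerate, then its graph in $\mathbb P^1\times\mathbb P^n$, given by $z\mapsto[h(z)]$, lies in a hypersurface of bidegree $(1,1)$. So the polynomial
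\[
(h,z)\mapsto B\bigl(\Lambda(h\otimes z),\Lambda(h\otimes z)\bigr)
\]
of bidegree $(2,2)$ is reducible. As $\Lambda$ runs through all linear isomorphisms, we obtain a dense set of polynomials of this bidegree, and the generic one is irreducible. The isometries form a coset of $U(2n,2)$, which is Zariski dense in $GL(2n+2,\CC)$. So a generic isometry gives a nondegenerate map. Finally, $O(2n,2)$ has dimension $(n+1)(2n+1)$, and $U(2)\otimes U(n,1)$ has dimension $(n+1)^2+3$. Subtracting both from $(2n+2)^2$ leaves $n^2+3n-1$.
\end{proof}

\begin{example}[The family (iv)]
If $q$ satisfies \eqref{e:q}, then $\rho'\circ P_q=(1-|z_1|^2+|w|^2)\rho$ and $P_qP_q^t=z_1^2$. So $P_q$ is a proper map into $\DIV m$.

Let $k\in\{2,4\}$, and let $J$ be an antiunitary map of $\CC^k$ with $J^2=-1$. Then $J\otimes J$ is an antiunitary involution of $\operatorname{Sym}^2\CC^k$. In an orthonormal basis fixed by it, the map $q(w)=w\otimes w/\sqrt2$ satisfies \eqref{e:q}, because $w\perp Jw$. This gives maps $\BB^3\to\DIV4$ and $\BB^5\to\DIV{11}$. Adding a zero component gives the other two cases.
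\end{example}

\begin{example}[Sharpness for $n\ge4$]
Write $z=(u,w)\in\CC^2\times\CC^{n-2}$. The generalized Whitney map
\[
g(z)=\bigl(w,\ u_1w,\ u_2w,\ u_1^2,\ \sqrt2\,u_1u_2,\ u_2^2\bigr)
\]
sends $\BB^n$ properly into $\BB^{3n-3}$. So $H=I_{3n-3}\circ g$ is an algebraic proper map into $\DIV{3n-2}$, and $\rho'\circ H$ has signature $(3n-3,1)$. For maps of the forms (i)--(iii) this kernel has at most $2n<3n-3$ positive squares. For maps of the form (iv) it has two negative squares. So $H$ is equivalent to none of them.
\end{example}

\begin{example}[Sharpness for $n=3$]
Let $0<s<1$, and put $a=\sqrt{1+s^2}$ and $b=\sqrt{1-s^2}$. Consider
\[
g(z)=\bigl(az_1,\ az_2z_3,\ bz_3,\ bz_1z_2,\ z_2^2,\ sz_3^2\bigr)
\]
and the quadratic form
\[
yCy^t=\frac{2s}{a^2}(y_1^2-y_2^2)+\frac{2b^2}{a^2}\,y_1y_2-2y_3y_4+2y_5y_6 .
\]
The real symmetric matrix $C$ is orthogonal, so $C=\mathcal O\mathcal O^t$ for a unitary matrix $\mathcal O$. Put $H=g\,\mathcal O/\sqrt2$. Direct expansion gives $HH^t=sz_1^2$ and
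\[
\rho'\circ H=|g|^2-1-s^2|z_1|^4=\bigl(1-s^2|z_1|^2+|z_2|^2+s^2|z_3|^2\bigr)\rho .
\]
So $H$ is a polynomial proper map $\BB^3\to\DIV6$. The kernel $(\rho'\circ H)/\rho$ has rank four, whereas it has rank at most two for the forms (i)--(iii). The kernel $\rho'\circ H$ has signature $(6,2)$, whereas it has signature $(4,2)$ for the form (iv). This completes the proof of Theorem~\ref{main}.
\end{example}

\end{document}
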